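\documentclass[11pt,letterpaper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\HL}{\mathcal H_{\mathcal L}}
\newcommand{\PL}{\mathrm{Pref}(\mathcal L)}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Lo}{\mathrm{Lo}}
\newcommand{\Hi}{\mathrm{Hi}}
\newcommand{\wid}{\mathrm{width}}
\newcommand{\ent}{\mathrm{ent}}
\title{On the Size and the Construction of the Hasse Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The co-lexicographic order of words induces a partial order on the states of a deterministic finite automaton (DFA). The width of a regular language is the least width of this order over all DFAs accepting it. Cotumaccio, D'Agostino, Policriti, and Prezza proved that this minimum is attained by a canonical DFA, the Hasse automaton. Their proof gives no bound on its size, and they asked whether it can be constructed effectively.

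In this paper we construct the Hasse automaton and determine how large it can be. Given an $n$-state DFA over $\sigma\ge2$ letters for a language of width $p$, we build it in time $\sigma^{O(1)}n^{O(p)}$ per state. For fixed $p$ and $\sigma$, its number of states in the worst case is
\[\sigma^{(1+o(1))\binom{n}{p+1}}.\]
The lower bound holds for every automaton of width $p$, even a nondeterministic one. In particular, the worst-case size of a minimum Wheeler DFA is $\sigma^{(1/2+o(1))n^2}$.

Finally, we let $p$ grow with $n$. For all $p$ we determine the asymptotics of the double logarithm of the worst-case size of the Hasse automaton. The overall worst case is $2^{2^{(1+o(1))n}}$, already on two letters.
\end{abstract}

\section{Introduction}

Sorting a structure makes it easier to search, but a structure may have to be enlarged before it can be sorted. Finite automata are an example. A state can be identified with the set of words reaching it, and such sets can be compared co-lexicographically. When the sets of two states interleave, we can try to separate them by splitting states. In this paper we determine how many states this requires.

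Automata whose states can be totally ordered in this way are the Wheeler automata of Gagie et al.~\cite{GMS}. In general the order is partial, and its width governs the cost of storing, indexing, and determinizing the automaton~\cite{CP}. It is therefore natural to look for a DFA of least width for a given language $\LL$. The main theorem of Cotumaccio, D'Agostino, Policriti, and Prezza~\cite{CDPP,JACM} provides a canonical one, the \emph{Hasse automaton} $\HL$. It is obtained from a decomposition of the prefixes of $\LL$ into finitely many convex sets. The decomposition comes from an argument on arbitrary linear orders, which gives neither a bound nor an algorithm, and an effective construction is listed as an open problem in~\cite{CDPP}.

We give a quantitative and effective form of this theorem. Consider the languages of width at most $p$ accepted by a DFA with at most $n$ states over $\sigma$ letters. Let $H(n,p,\sigma)$ be the largest number of states of their Hasse automata. Let $D(n,p,\sigma)$ be the least $N$ such that each of them has a DFA of width at most $p$ with at most $N$ states. Clearly $D\le H$.

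\begin{theorem}\label{thm:main}
Fix $\sigma\ge2$ and $\varepsilon>0$, and let $n\to\infty$.
\begin{enumerate}
\item For every fixed $p\ge1$, both $D(n,p,\sigma)$ and $H(n,p,\sigma)$ equal $\sigma^{(1+o(1))\binom n{p+1}}$.
\item Uniformly for $1\le p\le(1-\varepsilon)n$, we have $\log\log D(n,p,\sigma)=(1+o(1))\log\binom n{p+1}$.
\item Uniformly for $1\le p\le n$, we have $\log\log H(n,p,\sigma)=(1+o(1))\log\max_{j\le p+1}\binom nj$.
\end{enumerate}
The lower bounds remain true if the automata of width at most $p$ may be nondeterministic.
\end{theorem}

Thus, for fixed $p$, the Hasse automaton is optimal in the worst case, down to the leading constant of the exponent. Allowing a larger constant width does not change the order $n^{p+1}$ of this exponent (Theorem~\ref{thm:fixed}). We also show that $\HL$ can be built in time $\sigma^{O(1)}n^{O(p)}$ per state (Theorem~\ref{thm:algo}), which answers the question of~\cite{CDPP}.

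The upper bounds rest on one observation: reading a word cannot bring $p+1$ pairwise incomparable states back to themselves, so they can be kept apart for fewer than $\binom n{p+1}$ steps. For the lower bounds we build automata in which $p+1$ states are kept apart for almost that long. For fixed $p$, almost all the letters read along the way can be chosen freely.

Sections~\ref{sec:size} and~\ref{sec:computing} present the upper bounds and the algorithm, and Section~\ref{sec:lower} presents the lower bounds. The proofs are in the appendices.

\section{Notations on automata and orders}\label{sec:notation}

The alphabet $\Sigma$ is totally ordered and has $\sigma\ge2$ letters, two of which are called $0$ and $1$. The order $\preceq$ on $\Sigma^*$ is \emph{co-lexicographic}: words are compared from right to left, and a proper suffix of a word is smaller than the word. For sets of words, $X\prec Y$ means that $\alpha\prec\beta$ for all $\alpha\in X$ and $\beta\in Y$. Logarithms are in base $2$.

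A DFA $\A=(Q,s,\delta,F)$ has a partial transition function, and $n\ge2$ denotes an upper bound on $|Q|$. We tacitly delete the states that lie on no accepting path. The words that can be read from $s$ then form the set $\PL$ of prefixes of $\LL=\LL(\A)$. Convexity always refers to $(\PL,\preceq)$. We write $I_q$ for the set of words reaching $q$, also in a nondeterministic automaton (NFA). For $X\subseteq\PL$ and $T\subseteq Q$, let
\[\St(X)=\{\delta(s,\alpha):\alpha\in X\},\qquad \delta(T,w)=\{\delta(u,w):u\in T,\ \delta(u,w)\text{ is defined}\}.\]
A word $\gamma$ \emph{permutes} $T$ if $\delta(T,\gamma)=T$. In that case some power of $\gamma$ fixes every state of $T$.

States are partially ordered by $u\prec_\A v\iff I_u\prec I_v$. An \emph{antichain} is a set of pairwise incomparable states, and $\wid(\A)$ is the largest size of an antichain. The width of $\LL$ is the least width of a DFA accepting it.

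A set $T\subseteq Q$ is \emph{entangled in} $X\subseteq\PL$ if some monotone sequence of words of $X$, called a \emph{witness}, reaches every state of $T$ infinitely often. The set $X$ is \emph{entangled} if $\St(X)$ is entangled in $X$. (As in the appendix of~\cite{CDPP}, the witness must lie in $X$.) A constant sequence shows that $X$ is entangled when $|\St(X)|=1$. The number $\ent(\A)$ is the largest size of a set entangled in $\PL$. An \emph{e.c.\ decomposition} is a partition of $\PL$ into finitely many entangled convex sets.

\begin{remark}\label{rem:basic}
Appending a common suffix preserves the order, and so does deleting one. This gives the first two of the following facts. The third holds because a monotone sequence eventually stays in one of the convex sets.
\begin{enumerate}
\item[(a)] If $T$ is entangled in $X$, then $\delta(T,w)$ is entangled in $Xw\cap\PL$.
\item[(b)] If $S$ is entangled in $Xw\cap\PL$, with $X\subseteq\PL$, then $S=\delta(T,w)$ for some $T$ with $|T|=|S|$ that is entangled in $X$.
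\item[(c)] A set entangled in a finite disjoint union of convex sets is entangled in one of them.
\end{enumerate}
\end{remark}

\section{Previous results}\label{sec:previous}

We use the following results of~\cite{CDPP}. Let $\A$ be the minimum DFA of $\LL$, and let $V_1\prec\dots\prec V_r$ be an e.c.\ decomposition of minimum size. Put $\alpha\sim\beta$ if $\alpha$ and $\beta$ reach the same state $q$ and $q\in\St(V_j)$ for every $V_j$ lying strictly between them. The relation $\sim$ is right-invariant and does not depend on the chosen decomposition. Its quotient is the Hasse automaton $\HL$, which accepts $\LL$, and
\begin{equation}\label{eq:hasse}
\wid(\LL)=\wid(\HL)=\ent(\A).
\end{equation}
The states of $\HL$ thus correspond to the pairs $(q,J)$, where $J$ is a maximal interval of indices $j$ with $q\in\St(V_j)$. Writing $|\HL|$ for their number, we get $|\HL|\le r\cdot\wid(\LL)$.

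The width of an NFA is the least width of a \emph{co-lex order} on its states~\cite{CP}. We need only one property of these orders~\cite[Lemma 3.1]{CP}:
\begin{equation}\label{eq:nfa}
u<v,\quad \alpha\in I_u\setminus I_v,\quad\beta\in I_v\quad\Longrightarrow\quad\alpha\prec\beta.
\end{equation}
The order $\prec_\A$ of a DFA also satisfies~\eqref{eq:nfa}, and our lower bounds apply to every partial order that does.

The width $p$ of a language is computable from an $n$-state DFA in time $n^{O(p)}$~\cite{CDPP}. Becker et al.~\cite{width} decide whether the width is less than $p$ in time $O(m^p)$, where $m$ is the number of transitions, and prove a matching conditional lower bound. They characterize the width through cycles on tuples of states whose co-lex intervals overlap. The first part of Lemma~\ref{lem:cycle} below is a form of their observation, and our zones are cut out by the infima and suprema of the sets $I_q$, studied in~\cite{KOP}. These algorithms do not produce an automaton.

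More is known for Wheeler languages, that is, for $p=1$. The minimum Wheeler DFA can have $2^{\Omega(n)}$ states~\cite{ADPP,MPPR}. It can be built from representative words of length $O(n^2)$~\cite{DMP}, so it has at most $\sigma^{O(n^2)}$ states. Becker et al.~\cite{minW} build it in near-linear time in the size of the output, which is faster than our general algorithm. Splitting states by their incoming letter turns a DFA of width $1$ into a Wheeler DFA, at the cost of a factor at most $\sigma+1$. Theorem~\ref{thm:main} therefore closes the gap between these bounds at $\sigma^{(1/2+o(1))n^2}$. For $p\ge2$, we know of no published construction of the Hasse automaton and no published estimate of its size.

\section{The size of the Hasse automaton}\label{sec:size}

We first cut $\PL$ into a few convex sets, each of which meets only pairwise incomparable states.

\begin{definition}
For $\alpha\in\PL$, let
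\[\Lo(\alpha)=\{u:\exists\mu\in I_u\ \mu\preceq\alpha\},\qquad\Hi(\alpha)=\{u:\exists\mu\in I_u\ \mu\succeq\alpha\}.\]
A \emph{zone} is a maximal nonempty subset of $\PL$ on which $\Lo$ and $\Hi$ are constant. For a zone $E$ and a word $w$, the \emph{cell} $[E,w]$ is the set $Ew\cap\PL$.
\end{definition}

\begin{lemma}\label{lem:zones}
There are fewer than $2n$ zones. Every zone $E$ is convex, and $\St(E)$ is an antichain. Every cell $[E,w]$ is convex, lies in a single zone, and satisfies $\St([E,w])=\delta(\St(E),w)$.
\end{lemma}

\begin{lemma}\label{lem:cycle}
Let $T$ be an antichain with $|T|\ge2$, and let $\gamma$ be a nonempty word permuting $T$. Then $T$ is entangled in $\Sigma^*\gamma\cap\PL$. If moreover $T\subseteq\St(E)$ and $[E,\gamma]\subseteq E$ for a zone $E$, then $T$ is entangled in $E$.
\end{lemma}

These lemmas already give an explicit automaton of minimum width. It remembers the current state of $\A$, the last $\binom n{p+1}$ letters, and the zone of the word that precedes them.

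\begin{theorem}\label{thm:D}
Let $\A$ be a DFA in which no nonempty word permutes an antichain of size $p+1$. Then $\LL(\A)$ is accepted by a DFA of width at most $p$ with at most $2np\,\sigma^{\binom n{p+1}}$ states. In particular,
\[D(n,p,\sigma)\le 2np\,\sigma^{\binom n{p+1}}.\]
\end{theorem}

The Hasse automaton requires more work. A cell with at most $p$ states need not be entangled, and so it may have to be split further. We organize the splitting as a tree.

\begin{definition}
The \emph{cell tree} of $\A$ has a root, standing for $\PL$, whose children are the cells $[E,\epsilon]$. An entangled cell is a leaf. The children of a non-entangled cell $[E,w]$ are the nonempty cells $[E',aw]$ with $a\in\Sigma$ and $[E',a]\subseteq E$, together with the leaf $\{w\}$ if $\epsilon\in E$ and $w\in\PL$.
\end{definition}

A cell in the tree is always given by its pair $(E,w)$. The children of a node partition it into at most $2n\sigma$ convex sets. Hence, if the tree is finite, its leaves form an e.c.\ decomposition.

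Along a branch the number of states cannot increase. While it equals $j$, we follow a set of $j$ states, and there are $\binom nj$ such sets. The same set may recur in different zones, which could make the branch longer by a factor $2n$. We show that this happens only along very few words, so that the factor does not enter the exponent.

\begin{theorem}\label{thm:H}
Let $\A$ be the minimum DFA of a language $\LL$ of width $p$. Its cell tree has depth $n^{O(p)}$, and
\[|\HL|\le 8np\prod_{j=2}^{p}\Bigl(8n^2\binom nj\Bigr)\cdot\sigma^{\binom n2+\dots+\binom n{p+1}}\le n^{O(p^2)}\,\sigma^{\binom n2+\dots+\binom n{p+1}}.\]
\end{theorem}

\section{On computing the Hasse automaton}\label{sec:computing}

We need a test for entanglement and a way to recognize decompositions of minimum size. For $j\ge2$, let $G_j$ be the graph whose vertices are the pairs $(E,T)$, where $E$ is a zone, $T\subseteq\St(E)$, and $|T|=j$. It has an edge from $(E,T)$ to $(E',T')$ if $[E,a]\subseteq E'$ and $\delta(T,a)=T'$ for some letter $a$.

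\begin{lemma}\label{lem:test}
A set $T$ of $j\ge2$ states is entangled in a zone $E$ if and only if $(E,T)$ is a vertex of $G_j$ reachable from a cycle.
\end{lemma}

\begin{lemma}\label{lem:reduced}
Let $V_1\prec\dots\prec V_r$ be an e.c.\ decomposition such that, for every $i<r$, neither of $\St(V_i)$ and $\St(V_{i+1})$ contains the other. Then it has minimum size.
\end{lemma}

By Lemma~\ref{lem:reduced}, it suffices to merge the leaves of the cell tree greedily from left to right. The tree may be much larger than $\HL$, so we never store it. We only visit the paths leading to the boundaries of the merged sets.

\begin{theorem}\label{thm:algo}
Given an $n$-state DFA for a language $\LL$ of width $p$, the Hasse automaton $\HL$ can be computed in time $|\HL|\cdot\sigma^{O(1)}n^{O(p)}$.
\end{theorem}

\section{The number of states needed to order a language}\label{sec:lower}

Call a DFA \emph{$p$-transient} if no nonempty word fixes $p+1$ distinct states. By Theorem~\ref{thm:D}, the language of a $p$-transient DFA has width at most $p$. To show that such a language needs many states, we use an ordered variant of the fooling set method~\cite{Birget}.

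\begin{lemma}\label{lem:fool}
Let $W$ be a nonempty set of words of equal length. Suppose there are words $\mu_0,\dots,\mu_k$ and $z_0,\dots,z_k$ such that, for all $w\in W$,
\[\mu_iwz_j\in\LL\iff i=j.\]
Then every NFA of width at most $k$ accepting $\LL$ has at least $|W|$ states.
\end{lemma}

It is convenient to picture \emph{tokens} placed on distinct states, all reading the same word. A token \emph{dies} when its transition is undefined. We want many words that keep $p+1$ tokens alive and apart, although no word can do so forever. This is easy over a large alphabet.

\begin{example}\label{ex:large}
Let $S_1,\dots,S_C$ be all the subsets of $\{1,\dots,n\}$ of size $p+1$. For each $i<C$ take $c$ letters that map $S_i$ increasingly onto $S_{i+1}$ and are undefined elsewhere. Add an initial state, a final state, and letters $e_0,\dots,e_p$. The letter $e_j$ leads from the initial state to the element of rank $j$ in $S_1$, and from the element of rank $j$ in $S_C$ to the final state. This DFA is $p$-transient. Lemma~\ref{lem:fool} applies with $\mu_j=z_j=e_j$ and $|W|=c^{C-1}$. Hence, for all $1\le p<n$ and all $c\ge2$,
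\[D\bigl(n+2,\,p,\,c(C-1)+p+1\bigr)\ge c^{C-1},\qquad C=\tbinom n{p+1}.\]
\end{example}

The example adapts a token machine of Fleischer and Kufleitner~\cite{FK}, who also obtain exponentially long computations over a fixed alphabet. Their machines have to behave well from one initial configuration. We must exclude a cycle from \emph{every} set of $p+1$ states, including those in which the tokens meant to control the machine are absent. For two tokens, the problem is related to the quadratic synchronization delay of local automata~\cite{BS}.

For fixed $p$ we use rings of distinct prime lengths, a classical device that appears for the co-lex width in~\cite{PartII}. Tokens on $p+1$ different rings run through all combinations of positions, and we forbid one combination. A sparse system of tests kills any two tokens on the same ring and leaves almost every letter free.

\begin{theorem}\label{thm:fixed}
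Fix $\sigma\ge2$ and $k\ge p\ge1$. For all large $n$ there is a $p$-transient DFA with at most $n$ states over $\sigma$ letters such that every equivalent NFA of width at most $k$ has at least
\[\sigma^{(1-o(1))\binom n{p+1}/\binom{k+1}{p+1}}\]
states.
\end{theorem}

When $p$ grows there is no room for so many rings. We use instead a counter whose digits are groups of tokens circulating in a delay line.

\begin{theorem}\label{thm:growing}
Fix $\varepsilon>0$. For all large $n$ and all $1\le p\le(1-\varepsilon)n$, there is a $p$-transient binary DFA with at most $n$ states such that the number $N$ of states of any equivalent NFA of width at most $p$ satisfies
\[\log\log N\ge(1-o(1))\log\binom n{p+1},\]
uniformly in $p$.
\end{theorem}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Item 1 follows from Theorem~\ref{thm:H} and from Theorem~\ref{thm:fixed} with $k=p$. Item 2 follows from Theorems~\ref{thm:D} and~\ref{thm:growing}. For item 3, put $B=\max_{j\le p+1}\binom nj$. Theorem~\ref{thm:H} gives $\log\log H\le\log B+O(\log p+\log\log n)$. The error term is $o(\log B)$, because $\log B\ge\max\{\log n,\,p/2-1\}$. The lower bound is Theorem~\ref{thm:growing} with $\min\{p,\lfloor n/2\rfloor\}$ in place of $p$. \qed

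\section{Conclusions}

The Hasse automaton can be constructed effectively, in polynomial time per state when the width is fixed. In the worst case its size is governed by the number of sets of $p+1$ states of the minimum DFA. For fixed $p$, no other automaton of width $p$ achieves a smaller leading term in the exponent.

Three gaps remain. When $p$ grows and the alphabet is fixed, we determine the exponent only up to a power $1+o(1)$; is it $\Theta\bigl(\binom n{p+1}\bigr)$ for all $p\le n/2$? For $p=n-o(n)$, we do not have matching bounds on $D$ over a fixed alphabet. Finally, when a fixed width $k>p$ is allowed, our exponents differ by the constant factor $\binom{k+1}{p+1}$, and the exact trade-off between width and size is open.

\appendix

\section{Proofs of Section~\ref{sec:size}}

\paragraph{Proof of Lemma~\ref{lem:zones}.}
As $\alpha$ increases, $\Lo(\alpha)$ grows and $\Hi(\alpha)$ shrinks. Both sets are nonempty, so each changes at most $n-1$ times. Hence the zones are convex and there are at most $2n-1$ of them.

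Let $u\ne v$ belong to $\St(E)$, and take $\beta\in E\cap I_v$. Since $E$ meets $I_u$, we have $u\in\Lo(\beta)\cap\Hi(\beta)$. So $I_u$ has words on both sides of $\beta$, and $u,v$ are incomparable.

A word of $\PL$ lying between $\alpha w$ and $\beta w$ has the form $\xi w$, with $\xi\in\PL$ between $\alpha$ and $\beta$. Hence cells are convex. The formula for $\St([E,w])$ is immediate. Finally, for $\alpha a\in\PL$,
\begin{equation}\label{eq:update}
\Lo(\alpha a)=\{s\}\cup\bigcup_{b\prec a}\delta(Q,b)\cup\delta(\Lo(\alpha),a),\qquad
\Hi(\alpha a)=\bigcup_{b\succ a}\delta(Q,b)\cup\delta(\Hi(\alpha),a).
\end{equation}
So the zone of $\alpha$ and the letter $a$ determine the zone of $\alpha a$. By induction on $|w|$, every cell lies in one zone. \qed

\paragraph{Proof of Lemma~\ref{lem:cycle}.}
Replacing $\gamma$ by a power, we may assume that it fixes every state of $T$. Let $x$ be the left-infinite word $\cdots\gamma\gamma$. We compare finite words with $x$ co-lexicographically, the suffixes of $x$ being smaller than $x$. If $\mu\prec x$, then $\mu\gamma^t\prec x$ for all $t$, and every finite word $\nu\prec x$ is smaller than $\mu\gamma^t$ for all large $t$. The symmetric statement holds if $\mu\succ x$.

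We can choose words $\mu_u\in I_u$, for $u\in T$, all on the same side of $x$. Otherwise we would have $I_u\prec x\prec I_v$ for some $u,v\in T$, and $T$ would not be an antichain. We can then select, among the words $\mu_u\gamma^t$ with $t\ge1$, a monotone sequence that cycles through $T$ and whose exponents tend to infinity. This proves the first claim.

For the second claim, suppose first that $E$ has words on both sides of $x$. By convexity, the sequence is eventually in $E$. If instead $E$ lies on one side of $x$, choose each $\mu_u$ in $E$. Then the whole sequence lies in $E$, because $[E,\gamma]\subseteq E$. \qed

\paragraph{Proof of Theorem~\ref{thm:D}.}
Let $d=\binom n{p+1}$. Partition $\PL$ into \emph{blocks}: the singletons $\{\alpha\}$ with $|\alpha|<d$, and the nonempty cells $[E,w]$ with $|w|=d$. Declare two words equivalent if they lie in the same block and reach the same state of $\A$.

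This equivalence is right-invariant. For singletons there is nothing to check. For a cell $[E,w]$ and a letter $a$, write $wa=bw'$ with $b\in\Sigma$. Then $[E,wa]\subseteq[E',w']$, where $E'$ is a zone containing $[E,b]$. The quotient is therefore a DFA accepting $\LL$. Its states arising from different blocks are comparable, since blocks are convex and disjoint. So its width is at most the largest number of states of $\A$ occurring in a block.

Suppose that $p+1$ states occur in a block $[E,w]$. Then there is $T\subseteq\St(E)$ with $|T|=|\delta(T,w)|=p+1$. The images of $T$ under the $d+1$ prefixes of $w$ have size $p+1$, and they are antichains by Lemma~\ref{lem:zones}. Two of them coincide, so a nonempty word permutes such an antichain. This contradicts the hypothesis.

The quotient thus has width at most $p$ and at most $\sigma^d+(2n-1)p\,\sigma^d\le2np\,\sigma^d$ states. If $\A$ is the minimum DFA of a language of width at most $p$, the hypothesis holds by Lemma~\ref{lem:cycle} and~\eqref{eq:hasse}. \qed

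\paragraph{Proof of Theorem~\ref{thm:H}.}
Call a word $v$ \emph{splitting} if $\Sigma^*v\cap\PL$ meets at least two zones. For words $v$ of a given length, these sets are convex and disjoint. Each splitting one meets two consecutive zones, and no two of them meet the same two. So there are fewer than $2n$ splitting words of each length.

Consider a cell $[E_{d+1},a_{d+1}\cdots a_1]$ of the tree, with $d\ge0$. Its proper ancestors other than the root are the non-entangled cells
\[C_h=[E_h,a_h\cdots a_1],\qquad 0\le h\le d,\]
and $[E_{h+1},a_{h+1}]\subseteq E_h$. The numbers $c_h=|\St(C_h)|$ are non-increasing and at least $2$. Divide the indices into intervals: one on which $c_h>p$, and one for each $j\in\{2,\dots,p\}$ on which $c_h=j$. Some may be empty. To an interval $[i,i']$ we assign the factor $a_{i'+1}\cdots a_{i+1}$. The word $a_{d+1}\cdots a_1$ is the concatenation of these factors, and we count the possibilities for each.

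\emph{The interval with $c_h>p$.} It has the form $[0,i']$. Some $p+1$ states of $\St(E_{i'})$ stay distinct while reading $a_{i'}\cdots a_1$. This yields $i'+1$ antichains of size $p+1$, which are distinct by Lemma~\ref{lem:cycle} and~\eqref{eq:hasse}. So the factor has length at most $\binom n{p+1}$, and there are at most $2\sigma^{\binom n{p+1}}$ possibilities.

\emph{The interval $[i,i']$ with $c_h=j$.} All its cells have the same set $S$ of states. Choose $T_{i'}\subseteq\St(E_{i'})$ of size $j$ with $\delta(T_{i'},a_{i'}\cdots a_1)=S$, and put $T_{h-1}=\delta(T_h,a_h)$ for $i<h\le i'$. Each $T_h$ is a subset of $\St(E_h)$ of size $j$, hence an antichain. By Remark~\ref{rem:basic}(a), since $C_i$ is not entangled,
\begin{equation}\label{eq:not}
T_i\text{ is not entangled in }E_i.
\end{equation}

Suppose that $T_h=T_{h'}$ with $i\le h<h'\le i'$. Then $\gamma=a_{h'}\cdots a_{h+1}$ permutes $T_h$, and we draw two conclusions.
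\begin{enumerate}
\item We have $E_h\ne E_{h'}$. Otherwise $T_h$ is entangled in $E_h$ by Lemma~\ref{lem:cycle}, and appending $a_h\cdots a_{i+1}$ to a witness contradicts~\eqref{eq:not}.
\item The word $v=a_{h'}\cdots a_{i+1}$ is splitting. Indeed, by Lemma~\ref{lem:cycle} and Remark~\ref{rem:basic}(a), the set $T_i$ is entangled in $\Sigma^*v\cap\PL$. The latter contains the nonempty subset $[E_{h'},v]$ of $E_i$, and by~\eqref{eq:not} it is not contained in $E_i$.
\end{enumerate}
By the first conclusion the pairs $(E_h,T_h)$ are distinct, so $i'-i<2n\binom nj$. Let $g\in[i,i']$ be the largest index such that $a_g\cdots a_{i+1}$ is empty or splitting. By the second conclusion $T_g,\dots,T_{i'}$ are distinct, so $i'+1-g\le\binom nj$.

The factor therefore consists of a word of length at most $\binom nj$, followed by an empty or splitting word of length less than $2n\binom nj$. Including the empty factor, there are at most $2\sigma^{\binom nj}\cdot4n^2\binom nj$ possibilities.

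The bounds on the lengths show that the depth is $n^{O(p)}$. Let $N$ be the product of the numbers of possibilities. The tree has at most $2nN$ cells, and at most as many leaves of the form $\{w\}$. Its leaves thus form an e.c.\ decomposition of size at most $4nN$. Hence $|\HL|\le4npN$, which is the stated bound. \qed

\section{Proofs of Section~\ref{sec:computing}}

\paragraph{Proof of Lemma~\ref{lem:test}.}
Call a vertex $(E,T)$ \emph{good} if $T$ is entangled in $E$. Vertices on cycles are good by Lemma~\ref{lem:cycle}. Successors of good vertices are good by Remark~\ref{rem:basic}(a).

Conversely, let $(E,T)$ be good. A witness is not eventually constant, because $|T|\ge2$. Being monotone, it eventually consists of nonempty words with the same last letter $a$. After deleting this letter, it eventually stays in one zone $E'$, and $[E',a]\subseteq E$ by Lemma~\ref{lem:zones}. By Remark~\ref{rem:basic}(b), the vertex $(E,T)$ has a good predecessor $(E',T')$. Since $G_j$ is finite, going backwards through good vertices leads to a cycle. \qed

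\paragraph{Proof of Lemma~\ref{lem:reduced}.}
Let $U_1\prec\dots\prec U_{r'}$ be any e.c.\ decomposition. A witness for $V_i$ eventually stays in some $U_{f(i)}$, so $\St(V_i)\subseteq\St(U_{f(i)})$. The function $f$ is non-decreasing. It suffices to show that $f(i)\ne f(i+1)$.

Suppose that $U=U_{f(i)}=U_{f(i+1)}$. A witness for $U$ eventually stays in some $V_l$, so $V_l$ meets $U$ and $\St(U)\subseteq\St(V_l)$. Assume $l\le i$; the case $l\ge i+1$ is symmetric. Either $V_{l+1}=V_{i+1}$, or $V_{l+1}$ lies between $V_l$ and $V_{i+1}$ and is contained in $U$ by convexity. In both cases $\St(V_{l+1})\subseteq\St(U)\subseteq\St(V_l)$, a contradiction. \qed

\paragraph{Proof of Theorem~\ref{thm:algo}.}
Call a computation \emph{fast} if it takes time $\sigma^{O(1)}n^{O(p)}$.

\emph{Preprocessing.} Minimize the DFA. Starting from $(\{s\},Q,s)$ and using~\eqref{eq:update}, explore the triples $(\Lo(\alpha),\Hi(\alpha),\delta(s,\alpha))$. There are fewer than $2n^2$ of them. This yields the zones, their order, their transitions, and the sets $\St(E)$. It also yields a word of length less than $2n^2$ in each nonempty set $E\cap I_u$.

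Build $G_2,G_3,\dots$ until an acyclic graph appears. By Lemma~\ref{lem:test}, Remark~\ref{rem:basic}(c), and~\eqref{eq:hasse}, this graph is $G_{p+1}$. Mark the vertices reachable from a cycle. All of this is fast.

\emph{Moving in the tree.} A node is represented by its path from the root, which has length $n^{O(p)}$ by Theorem~\ref{thm:H}. A set $S$ with $2\le|S|\le p$ is entangled in $[E,w]$ exactly when $S=\delta(T,w)$ for a marked vertex $(E,T)$ of $G_{|S|}$, by Remark~\ref{rem:basic}(a,b). Larger sets are never entangled, and a single state is entangled wherever it occurs. Hence it is fast to test whether a node is a leaf and to list its children in order. The following operations are then fast too.
\begin{enumerate}
\item Given a leaf and a set $S$, find the next leaf containing a state outside $S$, if there is one. Climb until a right sibling contains such a state, then descend.
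\item Given two leaves, test whether the union of all leaves from the first to the second is entangled. This union is a disjoint union of $\sigma n^{O(p)}$ nodes lying on or next to the two paths, so Remark~\ref{rem:basic}(c) applies.
\item Given a word of $\PL$ of length $n^{O(p)}$, find the leaf containing it.
\end{enumerate}

\emph{The decomposition.} Let $V_1$ be the longest entangled union of initial leaves. Define $V_2,\dots,V_r$ in the same way on the remaining leaves. If one of $\St(V_i)$ and $\St(V_{i+1})$ contained the other, then $V_i\cup V_{i+1}$ would be entangled, against the choice of $V_i$. By Lemma~\ref{lem:reduced}, the decomposition has minimum size.

Finding one $V_i$ is fast. As we extend a union of leaves to the right, its set of states takes at most $n$ values. Using operation 1, we find the longest union for each value. If some union with that value is entangled, then so is the longest one. Thus $V_i$ is the last of these at most $n$ candidates that passes the test in operation 2.

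Every $\St(V_i)$ with $i>1$ contains a state outside $\St(V_{i-1})$. So $r\le|\HL|$, and the decomposition is found within the stated time.

\emph{The automaton.} Read the states $(q,J)$ of $\HL$ off the sets $\St(V_i)$. For each of them choose $i\in J$ and a node, among those listed for $V_i$ in operation 2, in which $q$ occurs. The preprocessing provides a word $\alpha\in I_q$ of length $n^{O(p)}$ in this node. For every letter $a$ with $\delta(q,a)$ defined, locate $\alpha a$ by operation 3 and a binary search among the $V_i$. This is fast, since $\log r\le n^{O(p)}\log\sigma$, and it gives the $a$-successor of $(q,J)$. The initial state is the class of $\epsilon$, and $(q,J)$ is final when $q\in F$. \qed

\section{Proofs of Section~\ref{sec:lower}}

\paragraph{Proof of Lemma~\ref{lem:fool}.}
Write $W=\{w_1\prec\dots\prec w_M\}$. These words have equal length, so $\mu_iw_a\prec\mu_jw_b$ whenever $a<b$. In the given NFA, fix an accepting run on each word $\mu_iw_az_i$, and let $u_{i,a}$ be its state after $\mu_iw_a$. If $j\ne i$, no word $\mu_jw_b$ reaches $u_{i,a}$, because $\mu_jw_bz_i\notin\LL$. In particular, states with different first indices are distinct.

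For $1\le a<M$, say that $i$ \emph{crosses} $a$ if $u_{i,b}=u_{i,c}$ for some $b\le a<c$. Suppose that $i\ne j$ both cross $a$, with states $u$ and $v$. Then some $\mu_iw_c$ with $c>a$ lies in $I_u\setminus I_v$, and some $\mu_jw_b$ with $b\le a$ lies in $I_v$. By~\eqref{eq:nfa}, $u<v$ is impossible, and so is $v<u$ by symmetry.

Since the width is at most $k$, every $a$ fails to be crossed by at least one of the $k+1$ indices. An index $i$ that fails to cross $g_i$ values has at least $g_i+1$ distinct states $u_{i,a}$. The total number of states is at least $\sum_i(g_i+1)\ge M+k$. \qed

\medskip

In both constructions we prove $p$-transience by contradiction. If a nonempty word $\gamma$ fixes $p+1$ states, we place a token on each and let them read the bi-infinite word $\cdots\gamma\gamma\cdots$. We call this a \emph{periodic run}. In a periodic run, tokens never die, never share a state, and only visit states lying on cycles.

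\subsection{Fixed width}

A \emph{window} is a factor of length $\ell$. The next lemma lets us simulate a large alphabet at a few positions, even when their windows overlap.

\begin{lemma}\label{lem:label}
For every finite nonempty set $\Lambda$ and every $K\ge1$, there are $\ell\ge1$ and $\lambda:\Sigma^\ell\to\Lambda$ with the following property. For every set $J$ of at most $K$ integers and every $f:J\to\Lambda$, there is a word, indexed by an interval of integers, whose window $w_j$ ending at $j$ satisfies $w_j\ne0^\ell$ and $\lambda(w_j)=f(j)$ for all $j\in J$.
\end{lemma}

\begin{proof}
Disjoint windows do not interact. So we may shorten every gap of $J$ to at most $\ell$ and assume $J\subseteq[0,K\ell)$. There are at most $(1+K\ell|\Lambda|)^K$ pairs $(J,f)$.

Fix one pair, and choose $\ell$ words independently and uniformly at random. They have at most $K\ell$ windows ending in $J$. Two of these windows, overlapping or not, are equal with probability $\sigma^{-\ell}$, and each equals $0^\ell$ with the same probability. For large $\ell$ we can therefore fix $\ell$ words for which all these windows are distinct and different from $0^\ell$.

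Now choose $\lambda$ uniformly at random. Each of the $\ell$ words realizes $f$ with probability at least $|\Lambda|^{-K}$, independently of the others. So the pair $(J,f)$ fails with probability at most $(1-|\Lambda|^{-K})^\ell$. For large $\ell$, a union bound completes the proof. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:fixed}.}
Fix $r\ge k+1$. Let $X_1,\dots,X_R$ be subsets of $\{1,\dots,r\}$ of size $k+1$, any two of which share at most $p$ elements, with $R$ as large as possible. R\"odl's packing theorem~\cite{Rodl} states that, for fixed $k$ and $p$,
\begin{equation}\label{eq:rodl}
R=(1-o(1))\binom r{p+1}\Big/\binom{k+1}{p+1}\qquad(r\to\infty).
\end{equation}
For $k=p$ we simply take all subsets of size $p+1$.

Apply Lemma~\ref{lem:label} with $K=3(k+1)$ and
\[\Lambda=\{(Y,Z):Y,Z\subseteq\{1,\dots,r\},\ |Z|\le p\}.\]
So far all parameters are constants. Let $m\to\infty$ and $b=\lfloor m^{1/3}\rfloor$. By the prime number theorem, there are primes $m\le m_1<\dots<m_r=(1+o(1))m$.

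\emph{The rings.} Ring $i$ has positions $0,\dots,m_i-1$, and every letter advances a token by one position modulo $m_i$. On advancing to certain positions, the token tests the window $w$ formed by the last $\ell$ letters. Write $\lambda(w)=(Y,Z)$. Every test requires $w\ne0^\ell$, and in addition:
\begin{itemize}
\item the \emph{gate}, at position $\ell$, requires $i\in Z$;
\item the \emph{positive tests}, at positions $b+j(b+1)$ for $0\le j<b$, require $i\in Y$;
\item the \emph{negative tests}, at the multiples of $b$ in $[2b,m_i)$, require $i\notin Y$.
\end{itemize}
A token that fails a test dies, with one exception described below. For large $m$ these positions are distinct and have the following properties.
\begin{enumerate}
\item[(R1)] Any $b$ consecutive positions contain at most three tests, and any $2b$ consecutive positions contain at least one.
\item[(R2)] For $0<g\le m_i/2$, some positive test is followed, $g$ positions later, by a negative test.
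\end{enumerate}
For (R2), take $j\equiv-g\pmod b$. Then $b+j(b+1)+g$ is a multiple of $b$ in $[2b,m_i)$.

A state of the ring consists of a position and of the letters already read in the windows of the tests ahead. A position is \emph{clean} if no such window has begun, and it then carries a single state. Position $0$ is clean. There are $O(m^{2/3})$ tests, so the ring has $(1+o(1))m$ states.

For $1\le t\le R$, choose $T_t$ with $m^{p+1}-\ell-b\le T_t\le m^{p+1}-\ell$ such that position $-T_t\bmod m_i$ is clean in every ring $i\in X_t$. This is possible because, by (R1), only $O(1)$ of the candidates are excluded. Call these the \emph{starting positions} of phase $t$.

\emph{Transfers.} Let $\tau_t=0^{3b}1^t01$. No such word is a prefix of another. Two occurrences with different starting points cannot overlap, since a letter $1$ of the earlier one would fall among the leading zeros of the later one.

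A token at position $0$ of ring $i$ that reads $0^\ell$ does not die at the gate. It leaves the ring and must complete a word $\tau_t$ with $i\in X_t$; otherwise it dies. We call this a \emph{transfer}. Let $j\in\{0,\dots,k\}$ be the rank of $i$ in $X_t$. If $t<R$, the token moves to the starting position of phase $t+1$ in the ring of rank $j$ in $X_{t+1}$. If $t=R$, it moves to the state $y_j$ of an exit path
\[y_k\xrightarrow{0}\cdots\xrightarrow{0}y_0,\]
where $y_0$ is the only final state. Finally, an entry path leads from the initial state, by the word $0^j1$, to the starting position of phase $1$ in the ring of rank $j$ in $X_1$. These parts use $O(b)$ states, so the DFA has $(1+o(1))rm$ states.

\emph{The DFA is $p$-transient.} Consider a periodic run of $p+1$ tokens. We claim that when one token begins a transfer, all the others begin it at the same time. A token that does not is involved in no transfer during the factor $0^{3b}$, since transfer words cannot overlap. So it stays on a ring, and by (R1) it meets a test whose window lies inside this factor. It then dies or begins an overlapping transfer. Both are impossible.

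Suppose that a transfer $\tau_t$ occurs. All tokens are then at position $0$, hence on $p+1$ distinct rings. Afterwards they are on $p+1$ rings of $X_{t+1}$. No other set $X_{t'}$ contains these rings, so the next transfer is $\tau_{t+1}$. The index cannot increase forever, a contradiction.

Suppose that no transfer occurs. Two tokens on the same ring have different positions, because the position and the last $\ell$ letters determine the state. By (R2), at some time one of them meets a positive test while the other meets a negative test, and one of them dies. So the tokens are on $p+1$ distinct rings. By the Chinese remainder theorem they reach their gates simultaneously. This requires $|Z|\ge p+1$, again a contradiction.

\emph{Many words survive.} Put $k+1$ tokens on the starting positions of phase $t$. If they pass all tests, then after $T_t$ letters they are all at position $0$. If $p+1$ of them were at their gates at a time $\theta\in[1,T_t]$, then $\theta-T_t-\ell$ would be a multiple of a number at least $m^{p+1}$. This is impossible, since $-m^{p+1}<\theta-T_t-\ell<0$.

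So at each time all current tests can be satisfied by one label $(Y,Z)$. We let $Y$ consist of the rings at a positive test and $Z$ of the rings at their gate. All windows lie within the phase, because the starting positions are clean.

Group the test times into clusters, by joining those whose windows overlap. By (R1), any $b$ consecutive times include at most $K$ test times. Since $K\ell<b$, a cluster has at most $K$ elements. Lemma~\ref{lem:label} provides letters for the windows of each cluster. These windows cover at most $\ell K\lceil T_t/b\rceil=o(T_t)$ letters, and all other letters are free. We obtain a set $W_t$ of $\sigma^{(1-o(1))m^{p+1}}$ words of length $T_t$ on which all tokens pass their tests.

Apply Lemma~\ref{lem:fool} with $W=W_1\tau_1\cdots W_R\tau_R$, $\mu_j=0^j1$, and $z_j=0^j$. We can take $m=(1-o(1))n/r$, which gives
\[\log_\sigma|W|\ge(1-o(1))\,R\,(n/r)^{p+1}.\]
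Since $r$ is an arbitrarily large constant, the theorem follows from~\eqref{eq:rodl}. \qed

\subsection{Growing width}

\paragraph{Proof of Theorem~\ref{thm:growing}.}
The construction has positive integer parameters $B,m,t,P_1$, with $m\le B-2\sqrt B-7$. Put $M=2^m$ and $P=P_1(P_1+1)$. We require that $g=p+1-tP$ be at least $t+1$. The DFA will implement a counter with $P$ digits in base $M$. Each digit is carried by $t$ tokens, and $g$ further tokens act as guards.

\emph{Frames.} Let $\eta=\lceil\sqrt B\rceil$. A \emph{frame} is a binary word of length $B$ that begins with $1^\eta$ and has $0$ at positions $\eta+1,2\eta+1,\dots$ and at position $B$. Two occurrences of frames cannot overlap, since the prefix $1^\eta$ of the later one would cover a prescribed $0$ of the earlier one.

At least $m+5$ positions remain. In fixed positions among them, a frame carries a \emph{value} $x\in\{0,\dots,M-1\}$, an incoming carry $c$, an outgoing carry $e$, two flags $f_1,f_2$, and a \emph{free bit}. The frame is \emph{correct} if $e=1$ holds exactly when $c=1$ and $x=M-1$.

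\emph{Lanes and readers.} A \emph{lane} is a path of $PB$ states, along which every letter advances a token. It leads to the entrance of a \emph{reader}. A \emph{slot} is a pair $(l,o)$ consisting of a lane and an offset $0\le o<B$. Each value $x$ is assigned a list of $t$ distinct slots, all in one lane, and different values have different sets of slots. The assignment is specified at the end.

Suppose that a token reaches the reader of lane $l$ at time $\theta$. It is \emph{served} if a correct frame begins at a time $\theta+o$, and $(l,o)$ is the $i$-th slot of its value $x$ for some $i$. At most one frame begins in $[\theta,\theta+B)$. Let $(l',o')$ be the $i$-th slot of $x+c\bmod M$. At the end of the frame, the token moves to lane $l'$, at distance $(P-1)B-o'$ from the reader. It therefore reaches that reader at time
\begin{equation}\label{eq:return}
(\theta+o)+PB-o'.
\end{equation}
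A token that is not served moves, at time $\theta+2B$, to the state $y_g$ of an exit path $y_g\xrightarrow{0}\cdots\xrightarrow{0}y_0$. The state $y_0$ is the only final state.

\emph{Guards.} There are $g$ further components, called guards. Each reads a concatenation of frames and kills its token if the format is violated. As an exception, the letter $0$ read at a frame boundary takes guard $i$ to $y_{i-1}$, for $1\le i\le g$.

Guards $1$ and $2$ count frames modulo $P_1$ and $P_1+1$, respectively. Guard $i\in\{1,2\}$ requires that $f_i=1$ exactly when its count is $0$. Guard $1$ also remembers the outgoing carry $e^-$ of the previous frame. It requires $(e^-,c)=(0,1)$ if $f_1=f_2=1$, and $c=e^-$ otherwise. The other guards check only the format.

An entry path leads from the initial state, by words of the form $0^j1$, to each guard and to the first state of the lane of value $0$. Guards are entered at a frame boundary, with counts $0$ and $e^-=0$. Guards, entry, and exit use $O((g+P_1)B)$ states.

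\emph{The DFA is $p$-transient.} Consider a periodic run of $p+1=tP+g$ tokens. If a guard holds a token, the input is a concatenation of frames. This factorization is unique, and it determines the state of every occupied guard, since the flags determine the counts. So each guard holds at most one token.

Call the tokens outside the guards \emph{data tokens}. They are served whenever they enter a reader. A frame serves at most $t$ of them, because two tokens using the same slot would enter the same reader simultaneously. By~\eqref{eq:return}, consecutive frames serving a given token begin less than $(P+1)B$ steps apart. Any two frames begin at least $B$ steps apart. Counting services over a long time shows that there are at most $t(P+1)$ data tokens.

Since $g\ge t+1$, some guard is occupied. The input is thus a concatenation of frames, which we number by integers. By~\eqref{eq:return}, a token served by frame $h$ is next served by frame $h+P$. So there are at most $tP$ data tokens. It follows that every guard is occupied and every frame serves exactly $t$ tokens. In particular, every frame is correct. Since a set of slots determines its value,
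\[x_{h+P}=x_h+c_h\bmod M.\]

The two flags are both $1$ exactly once every $P$ frames. Cut the input into rounds of $P$ frames at these points. Read the values in a round as a number in base $M$, least significant digit first. Guard $1$ ensures that the first incoming carry is $1$, that carries propagate, and that the last outgoing carry is $0$. So the number increases by one in every round. It is less than $M^P$, a contradiction.

\emph{Many words survive.} At time $0$, put a token on the entry state of each guard. For each $0\le h<P$ and each slot $(l,o)$ of value $0$, put a token that reaches the reader of lane $l$ at time $hB-o$. If this time is negative, the token is already in the reader and has read only zeros there. Each of these $p+1$ states is reachable from the initial state. Let $\mu_0,\dots,\mu_p$ be words reaching them.

Let the counter run from $0$ to $M^P-1$. This takes $M^P-1$ rounds, and the free bit of every frame is arbitrary. We obtain a set $W$ of words of equal length with
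\[|W|=2^{P(M^P-1)}\ge2^{M^P}.\]

After a word of $W$, let the tokens read zeros. The token of guard $i$ accepts $0^i$ and no other word of $0^*$. The data token of digit $h$ and offset $o$ is not served again, and it accepts only $0^{hB-o+2B+g}$ in $0^*$. These $p+1$ exponents are distinct and do not depend on the word of $W$. Lemma~\ref{lem:fool} therefore gives
\begin{equation}\label{eq:Pm}
\log\log N\ge Pm.
\end{equation}

\emph{The parameters.} By passing to subsequences, it suffices to prove the bound when $p$ is constant, and when $p\to\infty$ with $p/n\to\rho\in[0,1-\varepsilon]$. The first case follows from Theorem~\ref{thm:fixed}. In the second, $t$ will be a constant, and we take the largest $P_1$ with $t(P+1)\le p$. Then $P=(1-o(1))p/t$ and $t+1\le g=O(\sqrt p)$.

Suppose that $\rho=0$. Take $t=1$, $B=2m+40$, and $M$ lanes, and give value $x$ the single slot $(x,0)$. The reader of lane $x$ only has to check the format, compare the value with $x$, and remember the carries. So it has $O(B)$ states, and the DFA has $O(MPB)=O(2^mmp)$ states. We can choose $m=(1-o(1))\log(n/p)$. Then
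\[Pm=(1-o(1))\,p\log(n/p)=(1-o(1))\log\binom n{p+1}.\]

Suppose that $\rho>0$. Let $B$ be a large constant, let $t=\lfloor\rho B\rfloor+1$, and use a single lane. Take the largest $m$ with $2^m\le\binom Bt$ and $m\le B-2\sqrt B-7$, and assign distinct sets of $t$ offsets to the values. The reader remembers all the letters it has read, so it has $O(1)$ states. The DFA has
\[PB+O(\sqrt n)=(\rho B/t+o(1))\,n\]
states, which is at most $n$ for large $n$. Moreover $Pm=(\rho m/t+o(1))\,n$. As $B\to\infty$, the ratio $\rho m/t$ tends to the binary entropy $\mathsf h(\rho)$, and $\log\binom n{p+1}=(\mathsf h(\rho)+o(1))\,n$. Since $B$ is arbitrarily large, \eqref{eq:Pm} gives the bound in this case too. \qed

\end{document}
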